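\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Sp}{\Sigma_2^p}
\newcommand{\CE}{\textsc{Core-Existence}}
\newcommand{\CW}{\textsc{Core-Welfare}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{The Core of Exchanges with Budget-Constrained Buyers:\\ Hardness in the Smallest Markets and a Complexity Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bichler and Waldherr showed that maximizing welfare over the core of a combinatorial exchange with budgets is $\Sp$-hard. Their reduction uses many sellers, many buyers and large package bids. We show that the same hardness arises with additive valuations in the smallest markets where it can. With one seller and two buyers, the welfare problem is $\Sp$-complete, and it is $\Sp$-hard to approximate within any factor. With two sellers and two buyers, it is $\Sp$-complete to decide whether the core is non-empty. Both results also hold for many buyers who each want at most three items, and the decision problems then need only numbers bounded by a constant. We complete these results to a dichotomy. For every bound on the number of sellers, the number of buyers and the number of items wanted by a buyer, the welfare problem is either $\Sp$-complete or in NP, and the existence problem is either $\Sp$-complete or in P.
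\end{abstract}

\section{Introduction}

Markets for fishing rights, airport slots and spectrum reallocate indivisible items among participants who could also trade privately. The operator of such a market therefore wants an outcome in the core, so that no group gains by leaving. Among these outcomes, the operator wants one with large gains from trade.

\subsection{Budget Constraints}

A buyer may value a package above what he is able to pay. Utility is then transferable only up to his budget, and stability can conflict with efficiency. Bichler and Waldherr \cite{BW} proved that finding a welfare-maximizing core outcome in this setting is $\Sp$-hard. Unless the polynomial hierarchy collapses, polynomially many calls to an integer programming solver do not suffice for it.

Their reduction lets the numbers of sellers and buyers and the sizes of the packages grow with the input. It also uses strong complementarities, which make the allocation problem NP-hard even without budgets. One might therefore hope that markets with few participants or simple valuations are easier. We determine exactly when this hope is justified.

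\subsection{Related Literature}

The closest work is \cite{BW}, whose model we use. Our references to its details are to the 2018 version, the only one we have checked in full. That version lists single-seller auctions among the cases that are not $\Sp$-hard. This is true for finding some core outcome. We show that it fails for maximizing welfare over the core, unless the hierarchy collapses. For unit-demand buyers, Batziou, Bichler and Fichtl \cite{BBF} show that maximizing welfare over the core is NP-hard.

Mongell and Roth \cite{MR} observed that budgets can destroy stability even with separable preferences. Jagadeesan and Teytelboym \cite{JT} prove that stable outcomes exist under net substitutability, by an approach related to the equilibrium existence duality of Baldwin et al.\ \cite{BEJKT}. Our existence result for buyers who want two items is an instance of their idea. We include a short proof for the present model.

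Second-level completeness is known for core stability in additive hedonic games \cite{Woe}. Bu and Tao \cite{BT} classify the existence of envy-free efficient allocations by the number of agents. Two further ideas enter our reductions. The first is the subset-sum problem of Eggermont and Woeginger \cite{EW}, which Caprara et al.\ \cite{CCLW} used for bilevel knapsack problems. The second is the link between cores and negative cuts found by Deng and Papadimitriou \cite{DP}.

\subsection{Contributions}

All our hardness results use additive valuations. Without budgets, such a market is solved item by item, so the hardness is caused by the budgets. We strengthen the theorem of \cite{BW} in four ways.
\begin{itemize}
\item One seller and two buyers suffice.
\item In these markets, no approximation of the optimal core welfare is easier than the exact problem.
\item With two sellers and two buyers, no welfare objective is needed: non-emptiness of the core is $\Sp$-complete.
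\item With many buyers, three items per buyer and numbers of constant size suffice. Each valuation is then a list of at most seven package bids. With many sellers, two items per buyer suffice for the welfare problem.
\end{itemize}
Theorem \ref{thm:main} shows that these bounds on sellers, buyers and items are best possible, unless the polynomial hierarchy collapses.

\section{Model and Preliminaries}

There are finite sets $I$ of buyers, $J$ of sellers and $K$ of indivisible items. The endowments $K_j$ of the sellers partition $K$, and $K(J')=\bigcup_{j\in J'}K_j$. Item $k$ has a reserve value $c_k\ge0$ for its owner. Buyer $i$ has values $v_{ik}\ge 0$ and a budget $B_i>0$. All numbers are rational and given in binary.

Values and reserve values are additive, and we write $v_i(S)$ and $c(S)$ for their sums over $S$. The \emph{gain} of buyer $i$ from $S$ is $w_i(S)=v_i(S)-c(S)$. He \emph{wants} item $k$ if $v_{ik}>0$, and $S$ is \emph{affordable} for him if $c(S)\le B_i$.

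An \emph{outcome} for a coalition $I'\cup J'$ gives disjoint packages $S_i\subseteq K(J')$ to the buyers in $I'$. Buyer $i$ pays $p_i$, where $0\le p_i\le\min\{B_i,v_i(S_i)\}$, and has payoff $\pi_i=v_i(S_i)-p_i$. As in \cite{BW}, the payments are pooled and divided among the sellers in $J'$. The payoff $\pi_j$ of a seller is his receipt minus the reserve value of the items he sells, and it must be non-negative.

When no coalition is named, we mean $I\cup J$. An outcome is in the \emph{core} if no non-empty coalition has an outcome that gives each of its members a strictly higher payoff. The \emph{welfare} of an outcome is $\sum_i w_i(S_i)$, and $\OPT$ is the largest welfare of a core outcome. We study two problems.
\begin{itemize}
\item \CE: is the core non-empty?
\item \CW: given $W$, is there a core outcome with welfare at least $W$?
\end{itemize}

Fix an outcome and write $\pi(J')=\sum_{j\in J'}\pi_j$. The \emph{markup} of buyer $i$ is $m_i=p_i-c(S_i)$. Thus
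\begin{equation}\label{eq:markup}
\pi(J)=\sum_{i\in I}m_i,\qquad \pi_i=w_i(S_i)-m_i,\qquad m_i\le\min\{B_i-c(S_i),\,w_i(S_i)\}.
\end{equation}
His \emph{offer} for a package $T$ is the largest markup that he could pay for $T$ without losing payoff:
\begin{equation}\label{eq:offer}
\mu_i(T)=\min\{B_i,\,v_i(T)-\pi_i\}-c(T)=\min\{B_i-c(T),\ m_i+w_i(T)-w_i(S_i)\}.
\end{equation}
In particular, $\mu_i(S_i)=m_i$. Let $R(J')$ be the maximum of $\sum_{i\in I'}\mu_i(T_i)$ over all $I'\subseteq I$ and all disjoint packages $T_i\subseteq K(J')$. Only affordable packages of wanted items matter in this maximum. We omit the braces around single items and single sellers.

The next lemma adapts the separation problem of Day and Raghavan \cite{DR} to budgets.

\begin{lemma}\label{lem:core}
An outcome is in the core if and only if $R(J')\le\pi(J')$ for all $J'\subseteq J$.
\end{lemma}

\begin{proof}
Suppose that $I'\cup J'$ blocks with packages $T_i$ and payments $p_i'$. Then $J'\neq\emptyset$ and $p_i'-c(T_i)\le\mu_i(T_i)$. The new total payoff of $J'$ exceeds $\pi(J')$ and is at most $R(J')$.

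Conversely, suppose that $\sum_{i\in I'}\mu_i(T_i)>\pi(J')$. Delete the buyers whose offers are not positive. Let each remaining buyer pay $c(T_i)+\mu_i(T_i)-\eta$ for a small $\eta>0$. This is feasible and raises his payoff. The sellers' total payoff still exceeds $\pi(J')$, so it can be divided to make each of them better off.
\end{proof}

\begin{lemma}\label{lem:basic}
In a core outcome, each buyer $i$ satisfies $m_i\ge 0$, and $\mu_i(T)\le m_i$ for every $T$ disjoint from the other buyers' packages. Moreover, $S_i$ is affordable and $v_{ik}\ge c_k$ for all $k\in S_i$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:core} to $J$. Let the other buyers keep their packages, and either omit $i$ or give him $T$. This proves the first sentence. Affordability follows from $m_i\ge0$. The last claim follows from $\mu_i(S_i\setminus k)=m_i-v_{ik}+c_k$.
\end{proof}

\section{Hardness under Budget Constraints}

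\subsection{Complexity Analysis}

Two examples show where the difficulty comes from. The first concerns a single seller.

\begin{example}\label{ex:one}
We merge the two sellers of Example 2 in \cite{BW} and take values to be additive. Items $A$ and $B$ have reserve value $0$. Buyer 1 has values $2$ and $10$ and budget $3$. Buyer 2 has values $0$ and $2$ and budget $2$.

The only allocation with the maximum revenue of $4$ gives $A$ to buyer 1 and $B$ to buyer 2. Its welfare is $4$. Now sell both items to buyer 1 for $3$. His offer for $A$ alone is negative, so $R(J)=3$. This outcome is in the core and has welfare $12$.
\end{example}

The procedure in Section 5.1 of \cite{BW} maximizes welfare among the revenue-maximizing allocations. The example shows that this is different from maximizing welfare over the core. The second example shows that a budget can turn additive items into complements.

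\begin{example}\label{ex:empty}
Seller $\sigma$ owns $a$ and $z$, and seller $\tau$ owns $a'$. The reserve values are $c_a=c_{a'}=15$ and $c_z=30$. Buyer 1 has budget $34$ and gains $2,2,3$ from $a,a',z$. Buyer 2 has budget $20.5$ and wants only $a$ and $a'$, with gain $1$ from each.

Suppose that there is a core outcome, with welfare $G$. By Lemma \ref{lem:basic}, buyer 2 holds at most one item, and buyer 1 cannot hold $z$ together with another item. Hence $G\le4$. Applying Lemma \ref{lem:core} to each seller and to both together gives
\begin{equation}\label{eq:empty}
\mu_1(z)+\mu_2(a)+\mu_2(a')\le m_1+m_2,\qquad \mu_1(\{a,a'\})\le m_1+m_2 .
\end{equation}
The left sides equal $5-\pi_1-2\pi_2$ and $4-\pi_1$. The right sides equal $G-\pi_1-\pi_2$. The first inequality gives $\pi_2\ge1$ and the second gives $\pi_2\le0$. So the core is empty.
\end{example}

For $s,n,d\in\{1,2,\dots,\infty\}$, let $\mathcal M(s,n,d)$ be the class of markets with at most $s$ sellers and at most $n$ buyers, in which each buyer wants at most $d$ items. The value $\infty$ means that there is no bound. Consider the conditions
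\[
\text{(A) } n\ge2,\ d=\infty;\qquad \text{(B) } n=\infty,\ d\ge3;\qquad \text{(C) } s=n=\infty,\ d\ge2 .
\]

\begin{theorem}\label{thm:main}
On $\mathcal M(s,n,d)$ the following hold.
\begin{enumerate}
\item \CW{} is $\Sp$-complete if (A), (B) or (C) holds. Otherwise it is in NP.
\item \CE{} is $\Sp$-complete if $s\ge2$ and (A) or (B) holds. Otherwise it is in P.
\end{enumerate}
\end{theorem}

The hardness claims come from the next three theorems, which are proved in the appendices. In the \emph{gap problem}, we are given a market with one seller, a number $W>0$ and a factor $\rho\ge1$ in binary. We must distinguish $\OPT\ge\rho W$ from $\OPT<W$.

\begin{theorem}\label{thm:two}
With two buyers, \CE{} is $\Sp$-hard for two sellers. With two buyers and one seller, \CW{} and the gap problem are $\Sp$-hard.
\end{theorem}

\begin{theorem}\label{thm:three}
Suppose that each buyer wants at most three items, each item is wanted by at most two buyers, and all values, reserve values and budgets are integers of at most $84$. Then \CE{} is $\Sp$-hard for two sellers, and \CW{} is $\Sp$-hard for one seller. The gap problem is $\Sp$-hard if a single value is exempt from the bound.
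\end{theorem}

\begin{theorem}\label{thm:pairs}
\CW{} is $\Sp$-hard when each buyer wants at most two items, all reserve values are $0$, all budgets are $1$, and all item values lie in $\{0,1,2\}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both problems are in $\Sp$ by Appendix \ref{app:member}. Theorems \ref{thm:two}, \ref{thm:three} and \ref{thm:pairs} give hardness under (A), (B) and (C), respectively.

If none of the three conditions holds, then one of the following does: $n=1$; both $n$ and $d$ are finite; $d=1$; or $d=2$ and $s$ is finite. Propositions \ref{prop:one}, \ref{prop:match} and \ref{prop:few} below place \CW{} in NP in these cases.

The remaining cases for \CE{} are $s=1$, $n=1$, $d\le2$, and finite $n$ and $d$. The core is non-empty in the first three by Propositions \ref{prop:one} and \ref{prop:exist}. The last is covered by Proposition \ref{prop:few}.
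\end{proof}

\subsection{Approximation and the Least Core}

In our reductions, $\rho$ affects only one number in the market. Let $\ell$ denote the input length and fix $\gamma>0$. It follows that no polynomial-time algorithm with an NP oracle finds a core outcome of welfare at least $\OPT/2^{\ell^{1-\gamma}}$, unless the polynomial hierarchy collapses. This holds with one seller, where such an oracle does suffice to find some core outcome (Proposition \ref{prop:one}).

For markets with an empty core, \cite{BW} proposes the least core. It minimizes, over all outcomes, the largest $\Delta\ge0$ by which some coalition can raise the payoff of each of its members. The outcomes form a compact set and $\Delta$ is continuous on it. So the minimum is $0$ exactly when the core is non-empty. By Theorem \ref{thm:two}, approximating this minimum within any multiplicative factor is $\Sp$-hard for two sellers and two buyers.

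\subsection{Removing Reserve Values}

Reserve values can be replaced by additional buyers.

\begin{proposition}\label{prop:reserve}
Partition the items into groups, each owned by one seller. For each group $G$, add a buyer with budget $c(G)+1$ who has value $c_k$ for $k\in G$ and value $0$ for all other items. Then set all reserve values to $0$. The new core is non-empty if and only if the old core is, and $\OPT$ increases by exactly $c(K)$.
\end{proposition}

\begin{proof}
Take a core outcome of the old market and sell the unsold items to the added buyers at their old reserve values. Welfare rises by $c(K)$. Each $\pi(J')$ rises by $c(K(J'))$, and $R(J')$ rises by at most that amount. So the new outcome is in the core.

Conversely, take a core outcome of the new market, with payoffs $\pi'$. Keep the packages and payments of the original buyers and put
\[
\pi_j=\pi'_j+\sum_{G\subseteq K_j}\pi'_G-c(K_j).
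\]
Given disjoint packages $T_i\subseteq K(J')$ for some original buyers, assign the rest of $K(J')$ to the added buyers of the groups in $K(J')$. Lemma \ref{lem:core} in the new market yields $\sum_i\mu_i(T_i)\le\pi(J')$, where $\mu_i$ is the offer in the old market. In particular, $\pi_j\ge0$ and $\sum_i m_i\le\pi(J)$.

Let $V$ be the total value that the added buyers receive. Then $V\le c(K)-\sum_ic(S_i)$, so
\[
\pi(J)=\sum_ip_i+V-c(K)\le\sum_im_i.
\]
Equality therefore holds in both bounds. We obtain a core outcome of the old market whose welfare is smaller by $c(K)$.
\end{proof}

With one group per seller, Theorem \ref{thm:two} holds without reserve values for one seller and three buyers, and for two sellers and four buyers. With one group per item, Theorem \ref{thm:three} holds without reserve values if three buyers may want an item. For the gap problem, it suffices to increase $\rho$ before the transformation.

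\section{Restricted Cases}

\subsection{Restricting to One Seller or One Buyer}

The single-seller part of the following statement is observed in \cite{BW}.

\begin{proposition}\label{prop:one}
With one seller or one buyer, the core is non-empty. With one buyer, \CW{} is in NP.
\end{proposition}

\begin{proof}
With one seller, charge each buyer $\min\{B_i,v_i(S_i)\}$ and choose the allocation that maximizes the total markup. Payoffs are non-negative, so $R(J)\le\pi(J)$.

With one buyer, his package is affordable in every outcome. Sell him an affordable package of maximum gain at its reserve value. None of his offers is then positive, so this is a core outcome. Hence $\OPT=\max\{w_1(S):c(S)\le B_1\}$.
\end{proof}

\subsection{Restricting to Two Items per Buyer}

We use standard facts about quasilinear markets without budgets \cite{KC,GS}. A monotone submodular valuation that depends on at most two items satisfies the gross substitutes condition. If all valuations satisfy this condition, there is a Walrasian equilibrium. It consists of an allocation and item prices $q_k\ge c_k$, with $q_k=c_k$ for unsold items, such that each buyer's package maximizes his value minus its price. (Reserve values are covered by adding one additive bidder.) Every equilibrium price vector supports every equilibrium allocation.

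\begin{proposition}\label{prop:exist}
If each buyer wants at most two items, then the core is non-empty.
\end{proposition}

\begin{proof}
For $u\in\mathcal U=\prod_i[0,v_i(K)]$, consider the market without budgets that has the valuations
\[
v_i^u(S)=\min\{B_i+u_i,\,v_i(S)\}.
\]
Let $\Theta(u)\subseteq\mathcal U$ be the set of vectors of buyer utilities in its Walrasian equilibria. This set is non-empty by the facts above. It is convex, because it is an affine image of the convex set of prices that support one equilibrium allocation. The graph of $\Theta$ is closed, because equilibrium prices are bounded and there are finitely many allocations.

By Kakutani's theorem, $u\in\Theta(u)$ for some $u$. The corresponding equilibrium satisfies $q(S_i)=\min\{B_i,v_i(S_i)-u_i\}$. Trading at the prices $q$ is therefore an outcome of the original market. In it, $\pi_i\ge u_i$ and $\pi(J')=\sum_{k\in K(J')}(q_k-c_k)$. For every package $T$,
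\[
\mu_i(T)+c(T)\le v_i^u(T)-u_i\le q(T).
\]
Hence $R(J')\le\pi(J')$ for all $J'$.
\end{proof}

\begin{proposition}\label{prop:match}
\CW{} is in NP if $d=1$, and also if $d=2$ and $s$ is finite.
\end{proposition}

\begin{proof}
By Appendix \ref{app:member}, it suffices to test core membership in polynomial time. Given $J'$, form a multigraph whose vertices are the buyers and the items in $K(J')$. Join buyer $i$ to each item $k$ that he wants by an edge of weight $\mu_i(k)$. If he wants two of these items, $k$ and $k'$, also join $k$ to $k'$ by an edge of weight $\mu_i(\{k,k'\})$.

Any two edges created for one buyer share a vertex. So matchings correspond to allocations, and $R(J')$ is the maximum weight of a matching. For finite $s$ we test every $J'$. For $d=1$ we have $R(J')=\sum_{j\in J'}R(j)$, so it is enough to test single sellers.
\end{proof}

\subsection{Restricting the Number of Participants}

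The next result also shows that Theorem \ref{thm:two} needs large numbers, unless the hierarchy collapses.

\begin{proposition}\label{prop:few}
Both problems are in P if $n$ and $d$ are finite. For finite $s$ and $n$ and integer data, both can be solved in pseudo-polynomial time.
\end{proposition}

\begin{proof}
Let $J_0$ be the set of sellers who own a wanted item. In a core outcome, $R(J_0)=R(J)\ge\pi(J)$, so all other sellers have payoff $0$. By Lemma \ref{lem:basic}, an unwanted item is sold only if its reserve value is $0$. We may therefore delete all unwanted items and all sellers outside $J_0$. At most $nd$ items and sellers remain. Now enumerate the allocations and the choices of a term in each minimum in \eqref{eq:offer}. Each of the constantly many choices gives a linear feasibility problem in the payoffs.

For the second claim, an allocation matters only through the vector $(v_i(S_i),c(S_i))_{i\in I}$. Dynamic programming lists all such vectors, for each $K(J')$, in pseudo-polynomial time. Enumerate the vector of the outcome and the integer part of each buyer's payoff. All offers are then affine in the payoffs, and Lemma \ref{lem:core} gives a linear program of pseudo-polynomial size.
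\end{proof}

\section{Conclusions}

Budgets alone lift core computations to the second level of the polynomial hierarchy. This happens with additive valuations, with three participants for welfare maximization and with four for non-emptiness. Methods for problems beyond NP, such as the bilevel programs of \cite{BW}, are therefore relevant even to ordinary auctions.

We leave some finer questions open. We have not separated P from NP-completeness in all the cases that Theorem \ref{thm:main} places in NP. We do not prove inapproximability for two items per buyer. Finally, we do not know whether the numbers of buyers obtained from Proposition \ref{prop:reserve} are all minimal for markets without reserve values.

\appendix

\section{Membership in $\Sp$}\label{app:member}

We first show that payments of polynomial encoding length suffice. Fix a core outcome with payoffs $\pi^*$. The outcomes with the same allocation correspond to the payoff vectors that satisfy
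\[
\max\{0,v_i(S_i)-B_i\}\le\pi_i\le v_i(S_i),\qquad \pi_j\ge0,\qquad \sum_i\pi_i+\pi(J)=\sum_iw_i(S_i).
\]
For each $i$ and $T$, replace $\min\{B_i,v_i(T)-\pi_i\}$ by a term that attains the minimum at $\pi^*$. This can only increase offers. The conditions of Lemma \ref{lem:core} become linear inequalities, which hold at $\pi^*$ and imply core membership.

We obtain a non-empty polytope, each of whose inequalities has polynomial encoding length. Its vertices therefore have polynomial encoding length \cite[Theorem 10.2]{Sch}. So we can guess a core outcome with the given allocation. A violation of Lemma \ref{lem:core} is certified by a set of sellers and a list of packages. Both problems are thus in $\Sp$.

\section{Two Buyers: Proof of Theorem \ref{thm:two}}

The problem \textsc{Subset-Sum-Interval} has as input positive integers $q_1,\dots,q_k$, $\Lambda$ and $r\le k$. It asks whether some integer in $[\Lambda,\Lambda+2^r)$ is not a subset sum of the $q$'s. It is $\Sp$-complete \cite{EW}; see also \cite{CCLW}.

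Put $L=\Lambda+1$ and $U=\Lambda+2^r$. Append the number $q_{k+1}=U$, which changes no subset sum below $U$. Let $Q$ be the index set of the extended list, and let $q(X)$ be the sum over $X\subseteq Q$. Consider the largest missing sum in $[\Lambda,U)$, if there is one. It shows that the answer is yes if and only if
\begin{equation}\tag{$*$}
\text{some integer $t\in[L,U]$ is a subset sum while $t-1$ is not.}
\end{equation}

\subsection{Idea behind the Transformation}

Buyer 2 values an item $g$ highly, but can pay only slightly more than its reserve value. If he gets $g$, then buyer 1 takes a slightly worse substitute $h$, together with a set $X\subseteq Q$. Replacing $h$ by $g$ would compensate buyer 1 for a loss of one unit of $q(X)$, and the sellers would save that unit. So stability requires that $q(X)-1$ is not a subset sum. Two further items $y$ and $z$, owned by a second seller, destabilize every outcome in which buyer 2 does not get $g$.

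\subsection{Transformation}

Let $D=U-L+\frac12$, $\eps=1/(100\,q(Q))$ and $H\ge10U$. The budgets are $B_1=7U$ and $B_2=4U+\eps$. The sellers are $\sigma$ and $\tau$, and the items are as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c}
item & owner & reserve value & gain of buyer 1 & value of buyer 2\\\hline
$k\in Q$ & $\sigma$ & $q_k$ & $2\eps q_k$ & $0$\\
$g$ & $\sigma$ & $4U$ & $D/2+4\eps$ & $H$\\
$h$ & $\sigma$ & $4U$ & $D/2$ & $0$\\
$y$ & $\tau$ & $2U$ & $D/2$ & $B_2$\\
$z$ & $\tau$ & $7U-\eps$ & $3D/4$ & $0$
\end{tabular}
\end{center}
In the \emph{merged market}, one seller owns all items. Put $\eta=2\eps q(Q)+4\eps$. Then $\eta+\eps\le0.07<D/4$.

An affordable package of buyer 1 contains at most one of $g$ and $h$. It contains $z$ only if it equals $\{z\}$. Call it \emph{full} if it is $\{h,y\}\cup X$ or $\{g,y\}\cup X$ with $X\subseteq Q$. For a full package $T$,
\[
B_1-c(T)=U-q(X),\qquad
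w_1(T)=\begin{cases}D+2\eps q(X)&\text{if }h\in T,\\ D+2\eps(q(X)+2)&\text{if }g\in T.\end{cases}
\]
Every other affordable package has gain at most $3D/4$. Affordable subsets of $K_\sigma$ have gain at most $D/2+\eta<3D/4$. All affordable packages have gain less than $U$.

By Lemma \ref{lem:basic}, in a core outcome $S_1$ is affordable and $S_2$ is $\emptyset$, $\{y\}$ or $\{g\}$.

\subsection{Reduction}

\begin{lemma}\label{lem:B1}
In the market with two sellers, every core outcome has $S_2=\{g\}$.
\end{lemma}

\begin{proof}
If $S_2=\emptyset$, then $\mu_2(y)=2U+\eps>w_1(S_1)\ge m_1=\pi(J)$. This contradicts Lemma \ref{lem:core}.

Suppose that $S_2=\{y\}$. Then $\pi_2\le B_2$ and $H\ge2B_2$ give $\mu_2(g)=\eps$. If $S_1=\{z\}$, then $R(\tau)\ge m_1+m_2$ and $R(\sigma)\ge\eps$. Otherwise $S_1\subseteq K_\sigma$, so $\pi_1<3D/4$ and hence $\mu_1(z)>0$. In this case $R(\sigma)\ge m_1$ and $R(\tau)\ge m_2+\mu_1(z)$. Either way, $R(\sigma)+R(\tau)>\pi(J)$, which contradicts Lemma \ref{lem:core}.
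\end{proof}

\begin{lemma}\label{lem:B2}
In either market, if a core outcome has $S_2=\{g\}$, then $(*)$ holds.
\end{lemma}

\begin{proof}
If $S_1$ is not full, then $m_1\le w_1(S_1)<D<U$. Hence
\[
\mu_1(\{h,y\})=\min\{U,\ m_1+D-w_1(S_1)\}>m_1,
\]
contrary to Lemma \ref{lem:basic}. So $S_1=\{h,y\}\cup X$. Put $t=q(X)$. Then $t\le U$, $m_1\le\min\{U-t,\ D+2\eps t\}$ and $m_2\le\eps$.

For every $X'\subseteq Q$, with $t'=q(X')$, Lemma \ref{lem:core} gives
\[
\mu_1(\{g,y\}\cup X')=\min\{U-t',\ m_1+2\eps(t'-t+2)\}\le m_1+\eps .
\]
If $t'=t-1$, both terms of the minimum exceed $m_1+\eps$. So $t-1$ is not a subset sum.

For $X'=X$, the second term exceeds $m_1+\eps$. Therefore $U-t\le m_1+\eps\le D+2\eps t+\eps$. This gives $t\ge L-0.53$, and so $t\ge L$.
\end{proof}

\begin{lemma}\label{lem:B3}
If $(*)$ holds, then both markets have a core outcome with $S_2=\{g\}$.
\end{lemma}

\begin{proof}
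Let $t=q(X)$ be as in $(*)$. Put $S_1=\{h,y\}\cup X$ and $S_2=\{g\}$, and let both buyers pay their budgets. Then
\[
m_1=U-t\ge0,\qquad \pi_1=t-L+\tfrac12+2\eps t\ge\tfrac12,\qquad m_2=\eps,\qquad \pi_2\ge B_2 .
\]
The only positive offer of buyer 2 is $\mu_2(g)=\eps$.

We claim that $\mu_1(T)\le m_1$ for every affordable $T$. If $T$ is not full, then $w_1(T)<w_1(S_1)$. If $T$ is full and $q(T\cap Q)\ge t$, then $B_1-c(T)\le m_1$. If $T$ is full and $q(T\cap Q)<t$, then $q(T\cap Q)\le t-2$ by $(*)$, so $w_1(T)\le w_1(S_1)$. In each case \eqref{eq:offer} proves the claim. Hence $R(J)\le m_1+\eps=\pi(J)$, which settles the merged market.

For two sellers, let $a_\sigma$ be the largest offer of buyer 1 for a subset of $K_\sigma$, or $0$ if none is positive. Define $a_\tau$ in the same way. Then $R(\sigma)\le a_\sigma+\eps$ and $R(\tau)=a_\tau$. It suffices to show that $a_\sigma+a_\tau\le m_1$, because we can then give $a_\tau$ to $\tau$ and the rest of $\pi(J)$ to $\sigma$.

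If $a_\sigma$ or $a_\tau$ is $0$, the inequality follows from the claim. Otherwise,
\[
a_\sigma\le D/2+\eta-\pi_1,\qquad a_\tau\le\max\{\eps,\ D/2-\pi_1\}\le D/2-\eta .
\]
The last step uses $\eps+\eta<D/4$ and $\pi_1\ge\eta$. So $a_\sigma+a_\tau\le D-\pi_1\le w_1(S_1)-\pi_1=m_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Lemmas \ref{lem:B1}--\ref{lem:B3}, the market with two sellers has a non-empty core if and only if $(*)$ holds.

In the merged market, $(*)$ implies $\OPT\ge H-4U$. If $(*)$ fails, then buyer 2 holds at most $y$ in every core outcome, so $\OPT<U+(2U+\eps)<4U$. Take $W=4U$ and $H=\rho W+10U$. The case $\rho=1$ gives the hardness of \CW.
\end{proof}

\section{Three Items per Buyer: Proof of Theorem \ref{thm:three}}

We reduce from QSAT$_2$. Given a formula $\varphi(x,y)$ in 3-DNF with $x=(x_1,\dots,x_r)$, it asks whether $\exists x\,\forall y\ \varphi(x,y)$. This problem is $\Sp$-complete \cite{Sto}.

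\subsection{Idea behind the Transformation}

For each $x_t$, two buyers compete for a prize. The winner obtains a payoff that he will not give up, which fixes $x_t$ in any profitable deviation. The other buyers encode a CNF formula. The seller can gain by taking an item $g$ back from a special buyer exactly when some $y$ falsifies $\varphi(x,y)$. If the special buyer does not hold $g$, he takes part in the unstable market of Example \ref{ex:empty}.

\subsection{Transformation}

We first build a CNF formula $\Phi$. Take a circuit of fan-in two for $\neg\varphi(x',y)$, with output variable $o$, and write the usual clauses for its gates. Add clauses stating that $x'_t=x_t$. Add the clauses $(o)$ and $(\neg o\vee x_0)$, where $x_0$ is a new variable.

Call all variables other than $x_0,\dots,x_r$ \emph{auxiliary}. As in \cite{Tov}, give each occurrence of an auxiliary variable its own copy, and link the copies by a cycle of implications. After negating copies where necessary, $\Phi$ has the following properties.
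\begin{enumerate}
\item[(F1)] Each clause has at most three literals. The variable $x_0$ occurs once, positively, and each of $x_1,\dots,x_r$ occurs once with each sign. Each auxiliary variable occurs at most twice positively and at most once negatively.
\item[(F2)] If $x_0$ is false, then for every $x$ the formula is unsatisfiable, but all clauses except one can be satisfied.
\item[(F3)] If $x_0$ is true, then for every $x$ the formula is satisfiable if and only if some $y$ falsifies $\varphi(x,y)$.
\end{enumerate}

Start with the market of Example \ref{ex:empty} and give seller $\sigma$ the following additional items.
\begin{itemize}
\item For each auxiliary variable $u$, items $u^1,u^2$ with reserve value $20$ and $\bar u$ with reserve value $30$.
\item For each $t\in\{1,\dots,r\}$, items $e_t$, $\bar e_t$ and $h_t$ with reserve value $20$.
\item An item $g$ with reserve value $20$.
\end{itemize}
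Each occurrence of a literal is represented by its own item. We use $u^1$ or $u^2$ for $u$, $\bar u$ for $\neg u$, $e_t$ for $x_t$, $\bar e_t$ for $\neg x_t$, and $g$ for $x_0$.

Buyer 2 now also wants $g$, with gain $H\ge3$. He can still afford only one item. We add the following \emph{main buyers}, who want only the listed items.
\begin{center}
\begin{tabular}{l|l|c|c}
buyer & wanted items and gains & budget & cap $\kappa_i$\\\hline
one per auxiliary variable $u$ & $u^1:1,\quad u^2:1,\quad \bar u:2$ & $42$ & $2$\\
one per clause & the item of each of its literals: $1$ & $31$ & $1$\\
$A_t$ & $e_t:1,\quad h_t:2$ & $21$ & $1$\\
$\bar A_t$ & $\bar e_t:1,\quad h_t:2$ & $21$ & $1$
\end{tabular}
\end{center}
Again, the \emph{merged market} has one seller who owns all items.

From now on, all packages are affordable and consist of wanted items. By Lemma \ref{lem:basic}, this includes the packages of every core outcome. A variable buyer thus holds $\{\bar u\}$ or a subset of $\{u^1,u^2\}$. Every other main buyer holds at most one item.

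For a main buyer, put $f_i(T)=\min\{B_i-c(T),w_i(T)\}$. This is an integer between $0$ and $\kappa_i$, and $\mu_i(T)\le f_i(T)$. It equals $w_i(T)$ unless $T$ is some $\{h_t\}$. Let $N=\sum_i\kappa_i$.

An allocation to the main buyers is \emph{perfect} if $f_i(T_i)=\kappa_i$ for all of them. It has \emph{type $x$} if the following holds for each $t$. When $x_t$ is true, $A_t$ gets $h_t$ and $\bar A_t$ gets $\bar e_t$. When $x_t$ is false, $\bar A_t$ gets $h_t$ and $A_t$ gets $e_t$.

\subsection{Reduction}

\begin{lemma}\label{lem:C1}
\begin{enumerate}
\item[(a)] Every perfect allocation uses $g$.
\item[(b)] A perfect allocation of type $x$ exists if and only if some $y$ falsifies $\varphi(x,y)$.
\item[(c)] For every $x$, there is an allocation of type $x$ that does not use $g$, in which one clause buyer gets nothing and every other main buyer reaches his cap.
\end{enumerate}
\end{lemma}

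\begin{proof}
A variable buyer reaches his cap exactly by taking $\{\bar u\}$ or $\{u^1,u^2\}$. We read these choices as $u$ being true or false, respectively. If $A_t$ and $\bar A_t$ both reach their caps, then they hold at least one of $e_t$ and $\bar e_t$. So a perfect allocation yields an assignment in which the items of all false literals, other than $x_0$, are taken by these buyers. For an allocation of type $x$, this assignment extends $x$. Each clause buyer must then hold $g$ or the item of a true literal.

Conversely, given an assignment, let the variable buyers and the buyers $A_t,\bar A_t$ choose accordingly. Each satisfied clause can then receive the item of one of its true literals, since different occurrences have different items. Now (a) and (c) follow from (F2), and (b) follows from (F3).
\end{proof}

\begin{lemma}\label{lem:C2}
In the market with two sellers, buyer 2 holds $g$ in every core outcome.
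\end{lemma}

\begin{proof}
The packages of the main buyers lie in $K_\sigma$ and avoid $a$ and $z$. Let these buyers keep their packages in the deviations of $\sigma$ and of $\{\sigma,\tau\}$ from Example \ref{ex:empty}. Their markups cancel, and we again obtain \eqref{eq:empty}. If buyer 2 does not hold $g$, then $w_1(S_1)+w_2(S_2)\le4$. The contradiction in the example follows.
\end{proof}

\begin{lemma}\label{lem:C3}
In either market, if buyer 2 holds $g$ in a core outcome, then $\exists x\,\forall y\ \varphi(x,y)$.
\end{lemma}

\begin{proof}
We have $m_2\le\frac12$. By Lemma \ref{lem:C1}(a), the main buyers satisfy $\sum_if_i(S_i)\le N-1$. Set $x_t$ to true exactly when $A_t$ holds $h_t$. Suppose that some $y$ falsifies $\varphi(x,y)$, and let $(T_i)$ be a perfect allocation of type $x$. We claim that each main buyer satisfies
\[
\mu_i(T_i)-m_i\ge\kappa_i-f_i(S_i).
\]
If $i$ holds some $h_t$, then $T_i=S_i$ and both sides are $0$. Otherwise $f_i(S_i)=w_i(S_i)\ge m_i$. The claim then follows from \eqref{eq:offer}, because $B_i-c(T_i)$ and $w_i(T_i)$ are both at least $\kappa_i$.

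Give the main buyers the packages $T_i$, let buyer 1 keep his package, and omit buyer 2. Summing the claim gives $R(J)\ge\pi(J)+1-m_2>\pi(J)$. This contradicts Lemma \ref{lem:core}.
\end{proof}

\begin{lemma}\label{lem:C4}
If $\exists x\,\forall y\ \varphi(x,y)$, then both markets have a core outcome with welfare $N+r+3+H$.
\end{lemma}

\begin{proof}
For such an $x$, take the allocation of Lemma \ref{lem:C1}(c) and charge each main buyer the markup $f_i(S_i)$. Sell $g$ to buyer 2 for $20.5$, and sell $\{a,a'\}$ to buyer 1 for $30$. The welfare is $(N-1+r)+H+4$. Give the entire markup $N-\frac12$ to $\sigma$, or to the merged seller.

Buyer 1 has payoff $4$ and makes no positive offer. The only positive offer of buyer 2 is $\frac12$ for $g$. Hence $R(\tau)=0$.

The offers of the main buyers are integers and are at most their caps. The holder of $h_t$ has payoff $1$, so he offers $0$ for his other wanted item. Main offers that sum to $N$ would therefore require a perfect allocation of type $x$. There is none, by Lemma \ref{lem:C1}(b). So $R(\sigma)\le R(J)\le N-1+\frac12$, and the outcome is in the core.
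\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Lemmas \ref{lem:C2}--\ref{lem:C4} prove the claim about \CE.

Now consider the merged market for a no-instance. By Lemma \ref{lem:C3}, buyer 2 does not hold $g$ in any core outcome. The main buyers gain at most $N+r$ in total, buyer 1 gains at most $4$, and buyer 2 gains at most $1$. So $\OPT<W$ for $W=N+r+6$.

For a yes-instance, Lemma \ref{lem:C4} gives $\OPT\ge W$ with $H=3$, and $\OPT\ge\rho W$ with $H=\lceil\rho W\rceil$. For $H=3$, doubling all numbers makes the market data integers of at most $84$. The bounds on wanted items follow from the table and (F1).
\end{proof}

\section{Two Items per Buyer: Proof of Theorem \ref{thm:pairs}}

\subsection{Idea behind the Transformation}

We again reduce from QSAT$_2$. The sellers are the vertices of a graph with positive and negative edges. A buyer who holds items of two sellers pays only if they stay together, which gives a positive edge. A losing buyer who would accept either item can be courted by both sellers separately, which gives a negative edge. An allocation can be made stable exactly when no cut is negative. The allocation also selects some of the edges, and this encodes $x$.

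\subsection{Transformation}

Write $\neg\varphi$ as a CNF formula with clauses $\ell_{C1}\vee\ell_{C2}\vee\ell_{C3}$, and regard the literals as $0/1$ expressions. With two new $0/1$ variables per clause, put
\[
F=\sum_C(\ell_{C1}+\ell_{C2}+\ell_{C3}+z_C+z'_C-3)^2 .
\]
The new variables can be chosen to make $F=0$ if and only if $\varphi(x,y)$ is false.

Let $V$ consist of the variables of $F$ and two poles $\mathbf0$ and $\mathbf1$. For a cut of $V$, let $[ab]$ be $1$ if it separates $a$ from $b$, and $0$ otherwise. A cut that separates the poles defines an assignment, in which each variable takes the value of the pole on its side. On such cuts,
\[
1=[\mathbf{01}],\qquad a^2=a=[a\mathbf0],\qquad 2ab=[a\mathbf0]+[b\mathbf0]-[ab].
\]
So $2F-1$ agrees on these cuts with an integer combination $\Gamma'$ of terms $[ab]$. Let $M$ be the sum of the absolute values of its coefficients. For $\xi\in\{0,1\}^r$, define
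\[
\Gamma=\Gamma'+M\sum_{a\in V\setminus\{\mathbf0,\mathbf1\}}\bigl([a\mathbf0]+[a\mathbf1]-[\mathbf{01}]\bigr),
\qquad \Gamma_\xi=\Gamma+\sum_{t=1}^r[x_t\,\xi_t],
\]
where $\xi_t$ is read as a pole.

\begin{lemma}\label{lem:D1}
$\Gamma_\xi$ is non-negative on all cuts if and only if $\varphi(\xi,y)$ holds for all $y$.
\end{lemma}

\begin{proof}
On the trivial cut, $\Gamma_\xi=0$. A non-trivial cut that keeps the poles together separates some variable from both, so $\Gamma_\xi\ge-M+2M\ge0$. On a cut that separates the poles, $\Gamma_\xi=2F-1+|\{t:x_t\ne\xi_t\}|$. This is negative exactly when $F=0$ and $x=\xi$.
\end{proof}

The coefficients of $\Gamma$ are polynomially bounded. We can therefore write $\Gamma=\sum_{e\in E^+}[e]-\sum_{e\in E^-}[e]$ for multisets of edges $E^+$ and $E^-$ of polynomial size. The market has seller set $V$. All reserve values are $0$ and all budgets are $1$.
\begin{itemize}
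\item For each edge $e\in E^+\cup E^-$, each of its two endpoints owns a new item. A buyer $A_e$ has value $2$ for each of these two items.
\item For each $e\in E^-$, a further buyer $O_e$ has value $1$ for each of the same two items.
\item For each $t$, the sellers $x_t$, $\mathbf0$ and $\mathbf1$ own new items $k_t$, $k_t^0$ and $k_t^1$, respectively. For $b\in\{0,1\}$, a buyer $A_t^b$ has value $1$ for $k_t$ and value $2$ for $k_t^b$.
\end{itemize}
All other values are $0$. Put $W=4(|E^+|+|E^-|)+5r$.

\subsection{Reduction}

An allocation has welfare at least $W$ if and only if every item goes to a buyer who values it most. In that case, each $A_e$ gets both of his items and each $A_t^b$ gets $k_t^b$. The item $k_t$ goes to $A_t^{\xi_t}$ for some $\xi\in\{0,1\}^r$. Call the buyers $A_e$ and $A_t^b$ \emph{winners}.

\begin{lemma}\label{lem:D2}
The allocation given by $\xi$ belongs to a core outcome if and only if $\Gamma_\xi$ is non-negative on all cuts.
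\end{lemma}

\begin{proof}
Consider a cut $(J',V\setminus J')$. Let $n^-$ be the number of winners $A_e$ with $e\in E^-$ whose packages it splits. Let $n^+$ be the number of other winners whose packages it splits. Then $\Gamma_\xi=n^+-n^-$ on this cut.

Suppose that the outcome is in the core. Each winner whose package is not split offers his payment $p_i$ to the side that owns the package. For each cut edge $e\in E^-$, buyer $O_e$ has payoff $0$ and offers $1$ to each side. By Lemma \ref{lem:core} and the budgets,
\[
\sum_{i\text{ not split}}p_i+2n^-\le R(J')+R(V\setminus J')\le\pi(J)\le\sum_{i\text{ not split}}p_i+n^++n^- .
\]
Hence $n^+\ge n^-$.

Conversely, suppose that $n^+\ge n^-$ on all cuts. Let every winner pay $1$, shared equally among the owners of his items. Then $A_e$ has payoff $3$, $A_t^{\xi_t}$ has payoff $2$, and $A_t^{1-\xi_t}$ has payoff $1$. So a winner makes a positive offer only for packages that contain his own, and that offer is $1$.

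Buyer $O_e$ offers at most $1$. His offer is positive only if he gets an item of $e$, and then $A_e$ makes no positive offer. Let $n^0$ be the number of winners whose packages lie in $K(J')$. Then
\[
R(J')\le n^0+n^-\le n^0+\tfrac12(n^++n^-)=\pi(J').
\]
By Lemma \ref{lem:core}, the outcome is in the core.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
By Lemmas \ref{lem:D1} and \ref{lem:D2}, a core outcome of welfare at least $W$ exists if and only if $\exists\xi\,\forall y\ \varphi(\xi,y)$.
\end{proof}

\end{document}
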